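# Exact solution of the macroscopic fluctuation theory for a symmetric exclusion process with long jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mallick, Moriya and Sasamoto solved the time dependent macroscopic fluctuation theory (MFT) of the symmetric exclusion process with nearest neighbour jumps. We extend their solution to jumps of macroscopic range, with rate $1/\sinh^2$, for which the MFT equations are nonlocal. Two arbitrary densities are separated by a Fermi-shaped wall, which can be taken arbitrarily narrow. A scattering problem on a strip leads to a closed Toeplitz determinant equation. It fixes the optimal density and response field at the initial and final times, and all cumulants of the current. For the widest wall, the cumulant generating function is a dilogarithm integral over the solution of one scalar integral equation. The nearest neighbour solution is the limit of vanishing range. We prove that our solution gives the large deviations of the particle system for every real bias.

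---

Far from equilibrium, the statistics of a current is described by a large deviation function. The macroscopic fluctuation theory (MFT) [1,2] expresses this function through the most likely history that realizes a fluctuation. That history obeys nonlinear Hamiltonian equations, with half of the data prescribed at each end of the time interval, and it is rarely known exactly.

The reference problem is the symmetric exclusion process (SEP) started from two densities. Derrida and Gerschenfeld obtained its current statistics by Bethe ansatz [3], and Grabsch et al. inferred a closed equation for its final profile [4]. After inverse scattering had been applied to other optimal path problems [5,6], Mallick, Moriya and Sasamoto derived both results from the MFT, together with the initial profiles [7].

Exact results now cover two simultaneous currents [8], the half-line [9], quenched half filling on the half-line [10], weak asymmetry [11], several species [12] and a disc in the plane [13]. In all these works the jumps are microscopic and the MFT equations are local. Long jumps lead instead to nonlocal hydrodynamics [14]. To our knowledge, no time dependent MFT problem has been solved for such an exclusion process.

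Here we solve one, in which the jump rates are the couplings of the Inozemtsev spin chain [15]. As in [7], we compare scattering amplitudes at the two ends of the time interval. The delta potentials used there are no longer available. We replace them by a family of domain walls for which the nonlocal scattering problem is triangular. No microscopic formula exists for comparison, so we also prove convergence from the particle system. All proofs are in the Supplementary Material (Secs. A–E).

Particles live on the sites $x_i=i/N$, $|i|\le N^2$. The cutoff keeps all sums finite and recedes to infinity with $N$. The contents of sites $i$ and $j$ are exchanged at rate $J(x_i-x_j)/N$, where

$$J(x)=\frac1{4\sinh^2(x/2)}. \tag{1}$$

As $N\to\infty$ the mean density evolves with the principal value operator $\mathcal Lf(x)=\int J(x-y)[f(y)-f(x)]dy$. For $|\mathrm{Re}\,\nu|<1$,

$$\mathcal Le^{\nu x}=\varepsilon(\nu)e^{\nu x},\qquad \varepsilon(\nu)=1-\pi\nu\cot\pi\nu . \tag{2}$$

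Transport is thus a Cauchy flight at short distances, and a diffusion with $D=\pi^2/3$ at long distances. The wall is

$$g(x)=\frac1{1+e^{-nx}},\qquad n=1,2,\dots, \tag{3}$$

and $n=\infty$ denotes the sharp step $g=\mathbf 1_{x>0}$.

At $t=0$, each site is independently marked $+$ with probability $g(x_i)$ and $-$ otherwise. It is then filled with probability $\rho_\pm\in[0,1]$ according to its mark. At time $T>0$ the marks are drawn afresh. The current $Q_T$ is the number of particles on $+$ sites at time $T$, minus that number at time $0$. For $n=\infty$ these are the initial state and the current of [3,7]. We seek

$$\mu_n(\lambda)=\lim_{N\to\infty}\frac1N\log\langle e^{\lambda Q_T}\rangle . \tag{4}$$

Let $S_T$ be the random permutation produced by the exchanges. Averaging over marks and occupations gives, with $g_i=g(x_i)$,

$$\langle e^{\lambda Q_T}\rangle=\Big\langle\prod_i\Gamma(g_i,g_{S_T(i)})\Big\rangle,\qquad \Gamma(u,v)=1+(A-1)(1-u)v+(B-1)u(1-v), \tag{5}$$

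where

$$A=1+(e^\lambda-1)\rho_-,\qquad B=1+(e^{-\lambda}-1)\rho_+,\qquad \omega=AB-1 . \tag{6}$$

The last quantity is the parameter $\omega$ of [3,7]. We take $n$ finite and $\lambda$ small for now, and lift both restrictions at the end.

The MFT equations for the density $\rho$ and the response field $H$ are $\partial_t\rho=\delta\mathcal H/\delta H$ and $\partial_tH=-\delta\mathcal H/\delta\rho$, with

$$\mathcal H=\iint J(x-y)\,\rho(x)[1-\rho(y)]\big[e^{H(y)-H(x)}-1\big]dx\,dy . \tag{7}$$

As for local jumps [12,16], a spin variable displays their rotation invariance. In terms of the projector $P=(1-\rho,\ \rho e^{-H})^{\mathsf T}(1,\ e^H)$ they read

$$\partial_tP=[\mathcal LP,P]. \tag{8}$$

This is the intermediate Heisenberg ferromagnet equation in imaginary time. Berntson, Klabbers and Langmann [17] proposed it, without a proof of integrability, as an interpolation between the Heisenberg equation and half-wave maps [18].

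To state the boundary conditions, set $r_-=(1-\rho_-,\rho_-)^{\mathsf T}$, $r_+=(1-\rho_+,\rho_+e^{-\lambda})^{\mathsf T}$, $l_-=(1,1)$ and $l_+=(1,e^\lambda)$. Their entries are the weights of an empty and an occupied site with a given mark, at $t=0$ and at $t=T$. We write

$$P=\frac{r\,l}{\Gamma(u,v)},\qquad r=(1-u)r_-+ur_+,\qquad l=(1-v)l_-+vl_+ , \tag{9}$$

where $\Gamma(u,v)=l\,r$. The MFT problem becomes

$$\begin{aligned}\partial_tu&=\mathcal Lu-\int J(x-y)[u(y)-u(x)]^2\,(\partial_u\log\Gamma)(y)\,dy, & u(x,0)&=g(x),\\ -\partial_tv&=\mathcal Lv-\int J(x-y)[v(y)-v(x)]^2\,(\partial_v\log\Gamma)(y)\,dy, & v(x,T)&=g(x).\end{aligned} \tag{10}$$

Equation (8) is the compatibility condition of a linear problem for a vector $\psi(\zeta,t)$ analytic in the strip $0\le\mathrm{Im}\,\zeta\le2\pi$:

$$\psi(x+2\pi i,t)=e^{2\pi i\nu P(x,t)}\psi(x,t), \tag{11}$$

$$\partial_t\psi=\pi\cot(\pi\nu)\,\partial_\zeta\psi+\Phi\psi,\qquad \Phi(\zeta,t)=\int J(y-\zeta)P(y,t)\,dy . \tag{12}$$

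Here $\nu$ is the spectral parameter. Linear problems of this type originate in the theory of the intermediate long wave equation and its matrix analogues [19].

Our unknown is the probability $q(x)$ that a site was initially marked $+$, in the ensemble biased by $e^{\lambda Q_T}$. We use its Laplace transform:

$$q(x)=\frac{g(x)\,\Gamma(1,v(x,0))}{\Gamma(g(x),v(x,0))},\qquad M(s)=\int q(x)e^{-sx}dx\quad(0<\mathrm{Re}\,s<n). \tag{13}$$

The function $M$ continues to a strip containing $|\mathrm{Re}\,s|\le n$. Its only poles there are at $-n,0,n$, with residues $-A,1,-B$. Define

$$m_j=\frac{\sin\pi\nu}{\pi}M(\nu+j),\qquad \tau_k(\nu)=\det\,[m_{a-b}]_{a,b=1}^k,\qquad\tau_0=1 . \tag{14}$$

For integer $n$ the wall (3) is $2\pi i$-periodic, so the jump (11) is triangular at $t=0$ and at $t=T$. At $t=0$ we can therefore construct a solution with amplitude $\tau_n$ on the far left and $\tau_{n+1}$ on the far right. The evolution (12) preserves the first amplitude and multiplies the second by $e^{-T\varepsilon(\nu)}$. The condition at $t=T$ then forces the second to equal $-\omega\tau_{n-1}$ (Sec. B). This gives our central result,

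$$\boxed{\ \tau_{n+1}(\nu)=-\,\omega\,e^{T\varepsilon(\nu)}\,\tau_{n-1}(\nu)\ } \tag{15}$$

for $\nu$ in a strip around the imaginary axis.

Equation (15) contains one unknown function of one variable, and it determines that function. Expand $q=\sum_k\omega^kq_k$ at fixed $B$, starting from $q_0=Be^{nx}/(1+Be^{nx})$. At order $k$, Eq. (15) gives the Laplace transform of $q_k/[q_0(1-q_0)]$ explicitly in terms of lower orders (Sec. C).

For $n=1$ the expansion can be resummed. With $m(\nu)=M(\nu)\sin(\pi\nu)/\pi$, Eq. (15) reads

$$m(\nu+1)\,m(\nu-1)=m(\nu)^2+\omega e^{T\varepsilon(\nu)},\qquad m(0)=1,\quad m(1)=B. \tag{16}$$

Its solution is $m=B^\nu e^{-\varphi/2}$, where $\varphi$ obeys an equation of the Yang–Yang type [20]:

$$\varphi(\nu)=\int d\sigma(\nu')\,K(\nu,\nu')\log[1+Y(\nu')],\qquad Y=Y_0e^{\varphi},\qquad Y_0=\omega B^{-2\nu}e^{T\varepsilon(\nu)} . \tag{17}$$

The integral runs upwards along a line $\mathrm{Re}\,\nu'=c\in(0,\tfrac12]$, and

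$$d\sigma(\nu)=\frac{\pi^2}{\sin^2\pi\nu}\frac{d\nu}{2\pi i},\qquad K(\nu,\nu')=\frac2\pi\,\frac{\nu-\nu'}{\cot\pi\nu'-\cot\pi\nu}. \tag{18}$$

Iteration of (17) from $\varphi=0$ converges.

For every $n$, the optimal profiles follow from $q$ by algebra. Put

$$q_A=B(1-q)-e^{-nx}q,\qquad q_B=Aq-e^{nx}(1-q). \tag{19}$$

For $\omega\ne0$, the boundary values missing from (10) are

$$v(x,0)=1-u(-x,T)=\frac{q_A(x)}{q_A(x)+e^{-nx}q_B(x)} . \tag{20}$$

The response field and the density at $t=0$ and $t=T$ are then

$$e^H=1+(e^\lambda-1)v,\qquad \rho=\frac{[(1-u)\rho_-+u\rho_+e^{-\lambda}]\,e^H}{\Gamma(u,v)} . \tag{21}$$

The cumulant generating function is obtained by varying the action (Secs. A and D):

$$\omega\,\frac{d\mu_n}{d\lambda}=\rho_-e^\lambda\int q_A\,dx-\rho_+e^{-\lambda}\int q_B\,dx . \tag{22}$$

In terms of the coefficients $q_k$,

$$\mu_n(\lambda)=\frac{(\log B)^2}{n}-\sum_{k\ge1}\frac{\omega^k}{k}\int\frac{q_k}{q_0}\,dx . \tag{23}$$

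Since $\omega=O(\lambda)$, the $k$-th cumulant needs only $k$ terms. For $n=1$ the sum is

$$\boxed{\ \mu_1(\lambda)=(\log B)^2-\int d\sigma\Big[\mathrm{Li}_2(-Y)+\tfrac12\,\varphi\log(1+Y)\Big]\ } \tag{24}$$

Its expansion begins with $(\log B)^2+\int d\sigma\,(Y_0-Y_0^2/4)+\frac12\iint d\sigma\,d\sigma'\,KY_0Y_0'$. As a check, take $B=1$ and $T\to0$. Using $\int d\sigma=1$ and $\iint d\sigma\,d\sigma'K=1/3$, these terms give $\omega-\omega^2/12$. This agrees with the value $\int\log[1+\omega g(1-g)]dx$ read off from (5).

We now lift the two restrictions (Sec. E). The limit (4) and the profile $q$ exist and are analytic throughout $|\mathrm{Im}\,\lambda|<\pi$. Equations (15) and (20)–(22) hold for every real $\lambda$, and the densities (21) are the limits of the locally averaged occupations in the biased ensemble. The expansions above, rearranged in powers of $\tanh(\lambda/4)$, converge for every real $\lambda$.

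For the sharp step, $\mu_\infty$ also exists and is analytic in that strip. For real $\lambda$,

$$|\mu_\infty(\lambda)-\mu_n(\lambda)|\le C(\lambda)/n\qquad\text{uniformly in }T. \tag{25}$$

By the Gärtner–Ellis theorem, $Q_T/N$ satisfies a large deviation principle for each $n\le\infty$. Its rate function is the Legendre transform of $\mu_n$.

The solution of [7] is the limit of vanishing range. When lengths are measured in units of $\sqrt{DT}$, both the jumps and the wall shrink to zero as $T\to\infty$. The ratios $m(\nu\pm1)/m(\nu)$ are analytic in strips on opposite sides of the contour, and their product is $1+Y$. In the variable $s=\nu\sqrt{DT}$ these strips become half-planes, and the product tends to $1+\omega e^{s^2}$. This is the Riemann–Hilbert problem of [4,7]. For every real $\lambda$ and every $n\le\infty$, we prove that

$$\lim_{T\to\infty}\frac{\mu_n(\lambda)}{\sqrt{DT}}=\frac1\pi\int_{-\infty}^\infty\log\big(1+\omega e^{-k^2}\big)dk, \tag{26}$$

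which is the formula of [3,7].

In summary, the exact solution of the two-density problem survives when the jumps have macroscopic range. The Riemann–Hilbert factorization is replaced by the determinant equation (15). That equation yields the initial and final profiles and the current statistics at any ratio of the jump range to the diffusion length, and its predictions are proved for the particle system.

Two questions remain open. At nonzero range we reach the sharp step only through (25), and a closed equation directly at $n=\infty$ would be desirable. Also, we construct the path at intermediate times only for small $\lambda$. The linear problem (11)–(12) does not depend on the boundary conditions and may help with both.

---

# Supplementary Material

In Secs. A–D, $n<\infty$ and $T$ are fixed, and $(A,B)$ are independent complex parameters in a small neighbourhood of $(1,1)$.

## A. Construction of the optimal path

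Let $X$ be the space of functions analytic in $|\mathrm{Im}\,\zeta|<1/n$ with finite norm $\|\xi\|=\sup e^{|x|/2}|\xi(\zeta)|$, where $x=\mathrm{Re}\,\zeta$. Extend the norm to $X\oplus\mathbb Cg$. For $\xi,\eta$ in this space and real $y$, the function

$$W[\xi,\eta](\zeta,y)=J(\zeta-y)[\xi(\zeta)-\xi(y)][\eta(\zeta)-\eta(y)]$$

is analytic in $\zeta$ and satisfies

$$|W[\xi,\eta](\zeta,y)|\le C\|\xi\|\|\eta\|\,e^{-(|x|+|y|)/2}. \tag{A.1}$$

For $|\zeta-y|<1/(2n)$ this follows from Cauchy's bound on $\xi'$ and $\eta'$. Otherwise $|J|\le Ce^{-|x-y|}$, which suffices when $xy\le0$. When $xy>0$, each bracket is in addition $O(e^{-\min(|x|,|y|)/2})$, and (A.1) follows again.

The operator $e^{t\mathcal L}$ is convolution with a probability law $p_t$ for which $\int e^{|x|/2}dp_t\le2e^{t\varepsilon(1/2)}$. It is therefore bounded on $X$, and $e^{t\mathcal L}g-g\in X$. With $h=\partial_u\log\Gamma(u,v)$, write (10) as

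$$u(t)=e^{t\mathcal L}g-\int_0^tds\,e^{(t-s)\mathcal L}\int W[u(s),u(s)](\cdot,y)\,h(y,s)\,dy,$$

and similarly for $v$, backwards from $T$. On bounded sets, the first and second derivatives of $\log\Gamma$ are $O(|A-1|+|B-1|)$. By (A.1), the system is a contraction on the unit ball around the free solution, in the norm $\sup_t\|\cdot\|$. Its fixed point is analytic in $(A,B)$. Since $\Gamma(u,v)=\Gamma(1-v,1-u)$, uniqueness gives

$$u(x,t)=1-v(-x,T-t). \tag{A.2}$$

The first equation of (10) can be rewritten as

$$\partial_tr(x)=\int J(x-y)[r(y)-r(x)]\frac{l(y)r(x)}{l(y)r(y)}dy .$$

Hence $\partial_tr=(\mathcal LP)r$ up to a multiple of $r$. Likewise $\partial_tl=-l\,\mathcal LP$ up to a multiple of $l$. This proves (8) for any vectors with $l_\pm r_\pm=1$, $l_+r_-=A$ and $l_-r_+=B$.

Choosing them so that $r=(1,u)^{\mathsf T}$ gives $P=(1,u)^{\mathsf T}(1-uh,\ h)$. The $(1,2)$ entry of (8), tested against $\xi\in X$, is then

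$$-\partial_t\langle h,\xi\rangle=\langle h,\mathcal L\xi\rangle-\langle h\otimes h,W[u,\xi]\rangle , \tag{A.3}$$

where $\langle\cdot,\cdot\rangle$ denotes integration over the real variables. Thus $(u,h)$ is a stationary point, at fixed $u(0)=g$, of the action

$$\mathcal S=\int\log\Gamma(u(x,T),g)\,dx+\int_0^T\big(\mathcal K[u,h]-\langle h,\partial_tu\rangle\big)dt,\qquad \mathcal K=\langle h,\mathcal Lu\rangle-\tfrac12\langle h\otimes h,W[u,u]\rangle .$$

It follows that $\partial_A\mathcal S=\int(1-u)g/\Gamma$ and $\partial_B\mathcal S=\int u(1-g)/\Gamma$, both at $t=T$. At $t=0$, definitions (13) and (19) give

$$q_A=\omega(1-g)v/\Gamma,\qquad q_B=\omega g(1-v)/\Gamma .$$

Together with (A.2), these identities prove (20) and

$$\omega\,d\mathcal S=dA\int q_A\,dx+dB\int q_B\,dx . \tag{A.4}$$

Section D shows that $\mathcal S=\mu_n$, which gives (22).

Finally, $q=g+g(1-g)h(\cdot,0)$, and $h=h_\pm+O(e^{-|x|/2})$ at $\pm\infty$, with $h_-=B-1$ and $h_+=1-A$. Therefore

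$$q=Be^{nx}+O(e^{(n+1/2)x})\ \ (x\to-\infty),\qquad q=1-Ae^{-nx}+O(e^{-(n+1/2)x})\ \ (x\to+\infty). \tag{A.5}$$

So $M$ is meromorphic in $|\mathrm{Re}\,s|<n+\frac12$, with the stated poles. It decays exponentially in $|\mathrm{Im}\,s|$, because $q$ is analytic in a strip where (A.5) holds uniformly.

## B. Scattering amplitudes

Take $0<\nu<\frac14$ and put $z=e^{2\pi i\nu}-1$, so that $e^{2\pi i\nu P}=1+zP$. Write $w=e^\zeta$ and $E=e^{\nu(\zeta-i\pi)}$. We use the vectors

$$r_-=(1,0)^{\mathsf T},\quad r_+=(0,1)^{\mathsf T},\quad l_-=(1,B),\quad l_+=(A,1).$$

We first check compatibility. Inside the strip, $\int J(y-\zeta)dy=-1$. The Plemelj formula gives the values of $\Phi$ on the lower and upper edges:

$$\Phi_{\rm low}=\mathcal LP-P+i\pi\partial_xP,\qquad\Phi_{\rm up}=\mathcal LP-P-i\pi\partial_xP .$$

Using $P\,\partial_xP+\partial_xP\,P=\partial_xP$, the identity $z\cot\pi\nu=i(2+z)$ and Eq. (8), we find

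$$\Phi_{\rm up}(1+zP)-(1+zP)\Phi_{\rm low}=z[\mathcal LP,P]-i\pi(2+z)\partial_xP=z(\partial_t-\pi\cot\pi\nu\,\partial_x)P .$$

Equation (12) is a linear ordinary differential equation along horizontal characteristics. By the last identity, $\psi(x+2\pi i)-(1+zP)\psi(x)$ obeys the same equation with $\Phi_{\rm up}$ in place of $\Phi$. Hence (11) persists if it holds at $t=0$. Shifting the $y$ contour in (12) also gives, uniformly in the closed strip,

$$\Phi=-r_\pm l_\pm+O(e^{-|x|/2})\qquad(x\to\pm\infty). \tag{B.1}$$

At $t=0$ we have $P=(1,w^n)^{\mathsf T}(1-q,\ w^{-n}q)$. We solve this triangular problem in the manner of the Atiyah–Ward ansatz [21]. The function

$$R(\zeta)=\int_{\mathrm{Re}\,s=1/2}\frac{ds}{2\pi i}\,\frac{z\,M(s)e^{s\zeta}}{e^{2\pi is}-e^{2\pi i\nu}}$$

is analytic on the closed strip and satisfies $R(x+2\pi i)=(1+z)R(x)+zq(x)$. Moving the contour to $\mathrm{Re}\,s=\pm(n+\frac13)$ gives

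$$\begin{aligned}R&=-Bw^n-E\sum_{j=1}^nm_jw^j+O(|w|^{n+1/3}) &&(x\to-\infty),\\ R&=-1+Aw^{-n}+E\sum_{j=-n}^0m_jw^j+O(|w|^{-n-1/3}) &&(x\to+\infty).\end{aligned}$$

Let $f=\sum_{b=0}^nf_bw^b$, and let $p(w)$ consist of the terms of degree at most $n$ in $f\sum_{j=1}^nm_jw^j$. Then

$$\psi_1=w^{-n}(fR+Ep),\qquad \psi_2=f+w^n\psi_1$$

solves (11). On the far left, $\psi=f_0(-B,1)^{\mathsf T}+O(|w|^{1/3})$. On the far right,

$$\psi_2=E\sum_{a=0}^nw^a\sum_{b=0}^nm_{a-b}f_b+O(1).$$

Choose $(f_b)$ to be the first column of the adjugate of $[m_{a-b}]_{a,b=0}^n$. Then $f_0=\tau_n$, and the inner sum equals $\tau_{n+1}\delta_{a0}$.

Now evolve $\psi$ by (12). Since $l_-(-B,1)^{\mathsf T}=0$, Eq. (B.1) shows that at time $T$

$$\begin{aligned}\psi&=\tau_n(-B,1)^{\mathsf T}+O(|w|^{1/3})&&(x\to-\infty),\\ \psi&=e^{-T\varepsilon(\nu)}\tau_{n+1}E\,r_++O(1)&&(x\to+\infty).\end{aligned} \tag{B.2}$$

At $t=T$ the row vector $l$ is proportional to $l_-+w^nl_+$. By (11), $F=E^{-1}(l_-+w^nl_+)\psi$ is periodic, hence an analytic function of $w\ne0$. Equation (B.2) and Liouville's theorem give

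$$F=\sum_{b=1}^nF_bw^b,\qquad F_n=e^{-T\varepsilon(\nu)}\tau_{n+1}. \tag{B.3}$$

For $1\le a\le n$, consider

$$\chi_a=w^{-a}l_-\psi-E\sum_{b<a}F_bw^{b-a}=E\sum_{b\ge a}F_bw^{b-a}-w^{n-a}l_+\psi .$$

The first form tends to $0$ at $+\infty$, and the second tends to $\omega\tau_n\delta_{an}$ at $-\infty$. By (A.2), $l_-P\psi=q(-x)EF$. Therefore

$$\chi_a(x+2\pi i)-\chi_a(x)=zE\sum_{b=1}^nF_bw^{b-a}\big[q(-x)-\mathbf 1_{b<a}\big].$$

Integrate over real $x$. By Cauchy's theorem, the left side gives $2\pi i[\chi_a(+\infty)-\chi_a(-\infty)]$. On the right, use $ze^{-i\pi\nu}=2i\sin\pi\nu$, and $M(s)=\int(q-1)e^{-sx}dx$ for $-n<\mathrm{Re}\,s<0$. The result is

$$\sum_{b=1}^nm_{b-a}F_b=-\omega\tau_n\delta_{an}.$$

As $\nu\to0$ we have $\tau_n\to1$, so for small $\nu$ Cramer's rule gives $F_n=-\omega\tau_{n-1}$. With (B.3) this proves (15). The identity extends analytically to $|\mathrm{Re}\,\nu|<\frac12$.

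## C. Solution of the closed equation

Fix $B$ and write $M=\sum_k\omega^kM_k$. At $\omega=0$ we have $\Gamma=(1-u+Bu)(1-v+v/B)$. Then (5) gives $\mu_n=(\log B)^2/n$, while (13) gives $q=q_0$ and

$$M_0(s)=\frac{\pi B^{s/n}}{n\sin(\pi s/n)} .$$

Since $M_0(s+n)=-BM_0(s)$, the matrix defining $\tau_{n+1}$ has right null vector $(1,0,\dots,0,B)$ and left null vector $(1,0,\dots,0,B^{-1})$. At order $\omega^k$, the function $M_k$ therefore enters (15) only through

$$\tau_n\big|_{\omega=0}\ \frac{\sin\pi\nu}{\pi}\,\big[B^{-1}M_k(\nu+n)+2M_k(\nu)+BM_k(\nu-n)\big].$$

The prefactor is not identically zero. By (A.5), for $k\ge1$ and $0<\mathrm{Re}\,\nu<\frac12$, the bracket is the Laplace transform of $q_k/[q_0(1-q_0)]$. This determines $q_k$. Equation (A.4) reads $\omega\partial_\omega\mu_n=\int(1-q/q_0)dx$, which integrates to (23).

Now let $n=1$ and $L=\log(1+Y)$. The kernel of (17) is

$$d\sigma(\nu')K(\nu,\nu')=-i\,d\nu'\,(\nu-\nu')[\cot\pi\nu'+\cot\pi(\nu-\nu')]. \tag{C.1}$$

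The factor multiplying $-i\,d\nu'$ equals $\nu\cot\pi\nu'+[\varepsilon(\nu')-\varepsilon(\nu'-\nu)]/\pi$. It is bounded by $C|\nu|(1+1/|\nu'|)$ whenever $|\mathrm{Re}(\nu-\nu')|$ stays below a fixed number less than $1$.

Use the norm $\sup|\varphi(\nu)/\nu|$ on the contour. The right side of (17) then has norm and Lipschitz constant at most

$$C\int\Big(1+\frac1{|\nu|}\Big)|L|\,|d\nu|\qquad\text{and}\qquad C\sup_\varphi\int(1+|\nu|)\Big|\frac{Y}{1+Y}\Big|\,|d\nu| , \tag{C.2}$$

respectively. Since $\mathrm{Re}\,\varepsilon\sim-\pi|\mathrm{Im}\,\nu|$, both are $O(\omega)$ on the ball of radius $\min(T,1)$. So (17) is a contraction, and its solution is analytic in $\omega$.

Take $c=\frac14$; other values follow by Cauchy's theorem. By shifting the contour slightly, $\varphi$ extends to $|\mathrm{Re}\,\nu-c|\le1$ with $|\varphi|\le C|\omega\nu|$. The kernel (C.1) vanishes at $\nu=0$ and $\nu=1$, so $\varphi(0)=\varphi(1)=0$. In $\varphi(\nu+1)+\varphi(\nu-1)-2\varphi(\nu)$ the kernels cancel, except for the residue of $2L(\nu')/(\nu-\nu')$ at $\nu'=\nu$. This leaves $-2L(\nu)$. Hence $B^\nu e^{-\varphi/2}$ solves (16).

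To identify this solution with $m$, note that both are $O(e^{\pi|\mathrm{Im}\,\nu|})$ in the strip and equal $B^\nu$ at $\omega=0$. If they differed, let $B^\nu d(\nu)$ be the lowest nonzero coefficient of their difference in powers of $\omega$. Then

$$d(\nu+1)+d(\nu-1)=2d(\nu),\qquad d(0)=d(1)=0 .$$

So $d(\nu+1)-d(\nu)$ extends to an entire periodic function that is $o(e^{2\pi|\mathrm{Im}\,\nu|})$. It is constant, and hence zero. The same argument then gives $d=0$, a contradiction.

By (A.5) and (C.1),

$$\int q_A\,dx=-\lim_{\nu\to0}[BM(\nu)+M(\nu+1)]=m'(1)-Bm'(0)=\frac B2[\varphi'(0)-\varphi'(1)]=B\int d\sigma\,L .$$

Thus $\omega\partial_\omega\mu_1=\int d\sigma\,L$. The right side of (24) has the same derivative, because the terms in $\partial_\omega\varphi$ cancel by the symmetry of $K$. It also has the same value at $\omega=0$. This proves (24).

## D. Microscopic derivation

We use the following theorem [22]. Suppose that a complex polynomial is affine in each variable, and has no zero when all variables lie in a given open disc or half-plane. Then the same holds for any convex combination of this polynomial and its image under a transposition of two variables. By Trotter's formula and Hurwitz's theorem, the exchange dynamics preserves this property.

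Define

$$Z_t(u)=\Big\langle\prod_i\Gamma(u_i,g_{S_t(i)})\Big\rangle,\qquad h_i=\partial_i\log Z_t,\qquad \partial_i=\partial/\partial u_i .$$

Fix a large $R_0$. For $(A,B)$ near $(1,1)$, $Z_0$ has no zero in $\max|u_i|<R_0$, and so neither has $Z_t$. Because $Z_t$ is affine in $u_i$, we get $|h_i|\le1$ when $\max|u_i|\le R_0-1$. Cauchy's estimate then gives

$$|h_i|\le1,\qquad\sum_j|\partial_jh_i|\le1\qquad(\max|u_i|\le R_0-2). \tag{D.1}$$

Exchanging $u_i$ and $u_j$ changes $Z_t$ by $(u_j-u_i)(\partial_i-\partial_j)Z_t-(u_j-u_i)^2\partial_i\partial_jZ_t$. Therefore

$$\partial_t\log Z_t=\frac1N\sum_{i\ne j}J(x_i-x_j)\Big[h_i(u_j-u_i)-\tfrac12(u_j-u_i)^2(h_ih_j+\partial_jh_i)\Big]. \tag{D.2}$$

Let $u$ range over a ball of $g+X$ that contains the path of Sec. A well inside it, and set $u_i=u(x_i)$. Put $G(t,u)=N^{-1}\log Z_{T-t}(u)$. Its derivative in $u$ is the measure $h^N=N^{-1}\sum_ih_i\delta_{x_i}$. By (D.1), $h^N$ and the second derivative $G''$ are bounded on $X$, uniformly in $N$. Equation (D.2) becomes

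$$-\partial_tG=\mathcal K[u,h^N]+O(1/N). \tag{D.3}$$

Indeed, the terms $\partial_jh_i$ and the missing diagonal contribute $O(1/N)$, by (A.1) and (D.1). The symmetrized Riemann sum for $\mathcal Lu(x_i)$ has error $O(e^{-|x_i|/2}/N)$. The cutoff contributes an exponentially small error. The remainder in (D.3) is analytic in $u$, so its derivative is also $O(1/N)$.

Differentiate (D.3) in a direction $\xi\in X$, and evaluate along the path $u(t)$ of Sec. A. With $\delta=h^N-h$,

$$-\frac d{dt}\langle h^N,\xi\rangle=\langle h^N,\mathcal L\xi\rangle-\langle h^N\otimes h^N,W[u,\xi]\rangle-G''\Big[\xi,\int W[u,u](\cdot,y)\,\delta(dy)\Big]+O(\|\xi\|/N).$$

Subtract (A.3), and use the test function $e^{(s-t)\mathcal L}\xi$ at time $s\in[t,T]$ to remove the term in $\mathcal L$. By (A.1) and (D.1), the remaining terms are bounded by the norm $\|\delta\|_*$ dual to $X$. At $t=T$, $\delta$ is a Riemann sum error. Hence

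$$\|\delta(t)\|_*\le\frac CN+C\int_t^T\|\delta(s)\|_*\,ds ,$$

and Gronwall's lemma gives $\|\delta\|_*=O(1/N)$. Along the path we therefore have $dG/dt=\langle h,\partial_tu\rangle-\mathcal K[u,h]+O(1/N)$, the terms in $\mathcal Lu$ cancelling exactly. Integrating from $0$ to $T$,

$$\log\langle e^{\lambda Q_T}\rangle=N\mathcal S+O(1).$$

## E. Arbitrary bias, the sharp step and the local limit

Let $0<\mathrm{Im}\,\lambda<\pi$ and $u_i\in[0,1]$, and let $r_i=(1-u_i)r_-+u_ir_+$ with the vectors of the main text. The polynomial $\prod_i(r_{i,1}+r_{i,2}b_i)$ has no zero with all $\mathrm{Im}\,b_i>0$, because $r_{i,1}\ge0$ and $\mathrm{Im}\,r_{i,2}\le0$. Now $Z_T(u)$ is the evolved polynomial evaluated at $b_i=1+(e^\lambda-1)g_i$, and these points lie in the upper half-plane. Together with conjugation and positivity for real $\lambda$, this gives

$$Z_T(u)\neq0\qquad\text{for }|\mathrm{Im}\,\lambda|<\pi,\quad u_i\in[0,1]. \tag{E.1}$$

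As in [23], it follows that $\log\langle e^{\lambda Q_T}\rangle$ is a linear function plus $\sum_j\log[1+p_j(e^\lambda-1)]$, with $0<p_j<1$. On compact subsets of the strip, its second derivative is bounded by $C\sum_jp_j(1-p_j)=C\,\mathrm{Var}\,Q_T$. By Sec. D, the mean and the variance are $O(N)$. Vitali's theorem then extends the convergence (4) to the whole strip. The map $\lambda\mapsto\tanh(\lambda/4)$ sends this strip onto the unit disc, so the rearranged series converge.

For the profile, consider $\beta_i=Z_T|_{u_i=1}/Z_T|_{u_i=0}$, with the other $u_j$ equal to $g_j$. By (E.1), $\beta_i$ maps the strip into $\mathbb C\setminus(-\infty,0]$, and $\beta_i=1$ at $\lambda=0$. By the Schwarz lemma, $\beta_i$ stays in a compact subset of the cut plane, locally uniformly in $\lambda$. So

$$h_i=\frac{\beta_i-1}{1-g_i+g_i\beta_i}$$

is bounded uniformly in $i$ and $N$. By Vitali's theorem, $h^N$ at $t=0$ converges weakly to a bounded function $h(x;\lambda)$ that is analytic in $\lambda$.

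The difference $h-h_\pm$ is locally bounded in $\lambda$, and is $O(e^{-|x|/2})$ for $\lambda$ in a small disc. The two-constants theorem makes it $O(e^{-\gamma|x|})$, with some $\gamma>0$, on any compact subset of the strip. Hence $M(s)$ for $|\mathrm{Re}\,s|<n+\gamma$, and the integrals in (22), are analytic in $\lambda$. Equations (15) and (22) persist by the identity theorem.

For real $\lambda$, $Z_T$ is linear in $r_i$, with coefficient proportional to $(1-v_i)l_-+v_il_+$ for some $v_i\in[0,1]$. The biased probability of a $+$ mark and the biased initial occupation are thus given exactly by (13) and (21), with $v=v_i$. For $\omega\ne0$ both are affine functions of $h_i$, so (20) and (21) pass to the weak limit. Time $T$ follows in the same way, since the law of $S_T$ is invariant under reflection and inversion.

For real $\lambda$, $\log\Gamma$ is Lipschitz on $[0,1]^2$. By (5), replacing $g$ by the sharp step changes $\log\langle e^{\lambda Q_T}\rangle$ by at most

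$$C(\lambda)\sum_i|g_i-\mathbf 1_{i>0}|=O(N/n)+O(1),$$

uniformly in $T$. This proves the existence of $\mu_\infty$ and the bound (25). Equation (E.1) extends to the sharp step by Hurwitz's theorem. The bound $\log\langle e^{\pm Q_T}\rangle=O(N)$ shows that its mean and variance are $O(N)$. Analyticity of $\mu_\infty$ then follows as above.

Finally, let $n=1$, and let $\lambda$ range over a thin complex neighbourhood of a real interval containing $0$. Put $s=\nu\sqrt{DT}$ and take the contour $\mathrm{Re}\,s=c_0$. Choose $c_0>0$ so small that $1+\omega e^{s^2}$ stays away from $(-\infty,0]$ for $0\le\mathrm{Re}\,s\le c_0$.

On any fixed ball of functions $\varphi$, we have $Y\to\omega e^{s^2}$ uniformly as $T\to\infty$. Also $|Y|\le Ce^{-|s|/C}$ for large $T$, with $C$ independent of the ball. The two bounds in (C.2) are then $O(1)$ and $O(T^{-1/2})$, so (17) is a contraction on a large enough ball. By analyticity in $\lambda$, Eq. (24) holds on the whole interval.

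Since $\varphi=O(|s|T^{-1/2})$, dominated convergence gives

$$\frac{\mu_1}{\sqrt{DT}}\to-\int\frac{ds}{2\pi i}\,\frac{\mathrm{Li}_2(-\omega e^{s^2})}{s^2}=2\int\frac{ds}{2\pi i}\,\log\big(1+\omega e^{s^2}\big),$$

where we integrated by parts. Moving the contour to $s=ik$ proves (26) for $n=1$. The bound (25) extends it to every $n\le\infty$.
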